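\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
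\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Large solutions to non-isentropic particle-fluid flows]
{Global well-posedness and exponential relaxation of large strong solutions to the non-isentropic particle-fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a viscous heat-conducting ideal gas on the three-dimensional torus, coupled to a Vlasov-Fokker-Planck equation by the exchange of momentum and energy. Global solutions of this system have so far been constructed only near equilibrium. We prove that every regular planar initial datum with positive fluid density and temperature, whatever its size, generates a unique global strong solution, and that this solution converges exponentially to equilibrium. The relative entropy decays at a rate controlled by the conserved quantities, the initial entropy and the bounds of the initial fluid density alone. Global existence and exponential convergence extend to large three-dimensional data whose transverse derivatives are small in $L^2$. The proof rests on a space-time bound for the temperature that requires no information on the density, a coercivity estimate for the kinetic equation with large coefficients, and a nonlinear modified entropy.
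\end{abstract}

\maketitle

\section{Introduction}

A cloud of small particles suspended in a viscous heat-conducting gas is described by the non-isentropic Navier-Stokes-Vlasov-Fokker-Planck system \cite{BBFG,MW,LNX}
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\bS+\cM,\label{mom}\\
&\partial_t(\rho E)+\dv\big((\rho E+p)u\big)=\kappa\Delta\theta+\dv(\bS u)+\cF,\label{ene}\\
&\partial_tF+v\cdot\nabla_xF=\dv_v\big((v-u)F+\theta\nabla_vF\big).\label{kin}
\end{align}
Here $x\in\T^3=(\R/\mathbb Z)^3$ and $v\in\R^3$. The gas has density $\rho$, velocity $u$ and temperature $\theta$, and $F(t,x,v)\ge0$ is the distribution function of the particles. The pressure, total energy and viscous stress are
\[
p=R\rho\theta,\qquad E=c_v\theta+\tfrac12|u|^2,\qquad
\bS=\mu(\nabla u+\nabla u^{\top})+\mu'(\dv u)I,
\]
with constants $R,c_v,\kappa,\mu>0$ and $2\mu+3\mu'\ge0$. The momentum and energy that the gas receives from the particles are
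\[
\cM=\int_{\R^3}(v-u)F\dd v,\qquad
\cF=\int_{\R^3}\big(v\cdot(v-u)-3\theta\big)F\dd v .
\]
We write $U=(\rho,u,\theta,F)$ and prescribe
\begin{equation}\label{data}
U|_{t=0}=U_0=(\rho_0,u_0,\theta_0,F_0).
\end{equation}
This coupling was introduced for thin sprays by Boudin et al.\ \cite{BBFG}. The viscous terms in \cite{MW} are simplified, and the work $\dv(\bS u)$ is left out there. We use the complete system, as in \cite{LNX}, because the entropy law needs this term.

The system has an entropy, so one expects the two phases to reach a common velocity and temperature even if they start far from equilibrium. Our aim is to prove this, together with global existence, for data of arbitrary size.

We first recall what is known. For barotropic gases, where the diffusion coefficient in \eqref{kin} is constant, Mellet and Vasseur \cite{MV} constructed global weak solutions. Strong solutions near equilibrium and their decay were obtained in \cite{CKL,LMW}, and in critical spaces in \cite{LS3}. In one dimension, Li and Shou treated large data for the barotropic Navier-Stokes-Vlasov system \cite{LS1} and for the barotropic Navier-Stokes-Vlasov-Fokker-Planck system with friction proportional to $\rho$ \cite{LS2}. The latter paper is the closest large-data result to ours. It proves that $F$ tends to a Maxwellian in $L^1$, without a rate, and its $L^2$ and $L^\infty$ bounds for $F$ depend on time.

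For the model with energy exchange, Mu and Wang \cite{MW} established global well-posedness for small $H^4$ perturbations of equilibrium, with optimal algebraic decay in $\R^3$ and exponential decay in $\T^3$. Li, Ni and Wu lowered the regularity to $H^2$; see the account in \cite[Section 1.1]{LNX}. Li, Ni and Xin \cite{LNX} obtained estimates uniform in the viscosity and heat conductivity and passed to the inviscid limit. Li, Wang and Wang \cite{LWW} proved the stability of weak planar rarefaction waves for an inviscid version of the model. All these results are perturbative. We know of no global existence theorem for large data with energy exchange, in any dimension. By contrast, the one-dimensional large-data theory for the gas alone goes back to Kazhikhov and Shelukhin \cite{KS}; see \cite{J,LL} for bounds uniform in time.

We prove two results. Theorem \ref{T1} gives global well-posedness and exponential relaxation for \emph{planar} data, that is, data independent of $(x_2,x_3)$, with no restriction on their size. The velocities $u$ and $v$ keep their three components. Theorem \ref{T2} gives the same conclusions for large three-dimensional data whose derivatives in $x_2,x_3$ are small in $L^2$. There are three main difficulties.

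The first is to bound the density. The representation formula of \cite{KS} now contains the exponential of the time integral of the drag force. The entropy dissipation controls this force only if the temperature is integrable without the weight $\rho$, and deducing that from the energy requires a lower bound for the density. We break this circle by testing the energy equation \eqref{ene} with a second primitive of $\rho$ and adding the energy balance of the particles. This bounds $\int\theta\dd x$ on average in time before anything is known about the density.

The second is to bound $F$ uniformly in time. Friction compresses phase space, so the usual $L^2$ estimate grows exponentially. Linearization around a Maxwellian does not help, since $u$ and $\theta$ are far from constant. We modify a polynomially weighted $L^2$ norm by a Fourier multiplier, in the spirit of the hypoelliptic estimates of Bouchut \cite{Bou}. The modified norm is damped up to an $L^1$ remainder, for large coefficients that are merely bounded.

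The third is to obtain a rate. We add to the entropy a corrector of the type used in hypocoercivity \cite{DMS}; see \cite{Lu,CKS} for recent correctors of nonlinear entropies. For planar flows the inertial terms of the particles cancel in its derivative, as they do for Bony's interaction functional \cite{Bony}. What remains controls the entropy of the particle density, with no pointwise bound on $F$. Finally, we pass to three dimensions by the stability strategy for large solutions of \cite{PRST}.

Section 2 contains the entropy law, the kinetic coercivity estimate and the main theorems. Global existence for planar data is proved in Section 3 and exponential convergence in Section 4. Section 5 deals with three-dimensional data.

\section{Preliminaries and main results}

\subsection{Reformulation}
Introduce the moments and the velocity flux
\[
n=\int F\dd v,\quad j=\int vF\dd v,\quad \Pi=\int v\otimes v\,F\dd v,\quad e=\operatorname{tr}\Pi,\quad J=(v-u)F+\theta\nabla_vF .
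\]
Then $\cM=\int J\dd v=j-nu$ and $\cF=\int v\cdot J\dd v=e-u\cdot j-3n\theta$. Equation \eqref{kin} gives
\begin{equation}\label{moments}
\partial_tn+\dv j=0,\qquad \partial_tj+\dv\Pi=-\cM,\qquad \frac12\ddt\int e=-\int\cF .
\end{equation}
Integrals without a differential are taken over $\T^3$, and double integrals over $\T^3\times\R^3$.

The two masses, the total momentum and the total energy are conserved. They determine constants $\bar\rho=\int\rho$, $\bar n=\int n$, $\bar u$ and $\bar\theta$ through
\[
(\bar\rho+\bar n)\bar u=\int(\rho u+j),\qquad
\Big(c_v\bar\rho+\frac32\bar n\Big)\bar\theta=\int\rho\Big(c_v\theta+\frac{|u-\bar u|^2}2\Big)+\iint\frac{|v-\bar u|^2}2F .
\]
The associated equilibrium is
\[
\bar U=(\bar\rho,\bar u,\bar\theta,\bar nM),\qquad M(v)=(2\pi\bar\theta)^{-3/2}\exp\Big(-\frac{|v-\bar u|^2}{2\bar\theta}\Big).
\]
By Galilean invariance we assume $\bar u=0$ in the proofs. Set
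\[
\sigma=\log(\rho/\bar\rho),\qquad \vartheta=\theta-\bar\theta,\qquad f=F-\bar nM,\qquad \tau=1/\rho,\qquad \nu=2\mu+\mu'>\mu .
\]
The conservation of momentum and energy takes the form
\begin{equation}\label{cons}
\int(\rho+n)u=-\int\cM,\qquad
\int(2c_v\rho+3n)\vartheta=-\int\big(u\cdot(\rho u+j)+\cF\big).
\end{equation}
Let a dot denote $\partial_t+u\cdot\nabla$, and let $L=\mu\Delta+(\nu-\mu)\nabla\dv$. The fluid equations become
\begin{align}
&\dot\sigma+\dv u=0,\label{sig}\\
&\dot u+R\theta\nabla\sigma+R\nabla\theta=\tau(Lu+\cM),\label{vel}\\
&c_v\dot\theta+R\theta\dv u=\tau(\kappa\Delta\theta+\bS:\nabla u+\cQ),\qquad
\cQ=\int|v-u|^2F\dd v-3n\theta .\label{temp}
\end{align}
All kinetic estimates concern the linear equation
\begin{equation}\label{lin}
\partial_tg+v\cdot\nabla_xg=\dv_v\big((v-u)g+\theta\nabla_vg+h\big).
\end{equation}
It is solved by $g=F$ with $h=0$, and by $g=\partial^\alpha f$ with $h=h_\alpha$, where
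\begin{equation}\label{halpha}
h_0=\bar n(\vartheta\nabla_vM-uM),\qquad
h_\alpha=[\partial^\alpha,\theta]\nabla_vF-[\partial^\alpha,u]F\quad(|\alpha|\ge1).
\end{equation}

\subsection{Notations}
The symbols $\partial^\alpha$ and $\nabla$ refer to $x$. We write $\|\cdot\|_q$ for the norm of $L^q(\T^3)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\T^3)$. Fix $m\ge4$, let $\jv=(1+|v|^2)^{1/2}$, and put
\[
|g|_l=\|\jv^lg\|_{L^2_{x,v}},\qquad
\|g\|_{Y^k}^2=\sum_{|\alpha|\le k}|\partial^\alpha g|_m^2,\qquad
\|g\|_Z=\big\|\jv^m\sup_x|g|\big\|_{L^2_v}.
\]
We have $\int\jv^2|g|\dd v\le C\|\jv^mg\|_{L^2_v}$ and $\|g\|_Z\le C\|g\|_{Y^2}$. For planar $g$,
\begin{equation}\label{Zplanar}
\|g\|_Z^2\le|g|_m^2+2|g|_m|\partial_{x_1}g|_m .
\end{equation}

Let $X^k=H^k(\T^3)^5\times Y^k$. For an integer $s\ge3$ and $K\ge1$, let $\cA_s(K)$ be the set of $U\in X^s$ such that
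\[
\|U\|_{X^s}\le K,\qquad \rho\ge K^{-1},\qquad\theta\ge K^{-1},\qquad F\ge0,\qquad \iint F\ge K^{-1}.
\]
A \emph{strong solution} on $[0,T]$ is a solution with $\rho,\theta>0$, $F\ge0$ and
\[
U\in C([0,T];X^s),\qquad (u,\theta)\in L^2(0,T;H^{s+1}),\qquad\nabla_vF\in L^2(0,T;Y^s).
\]
In this class the energy identities below are justified by mollifying in $x$ and truncating the weights in $v$.

Positive constants $C,c,\lambda$ may depend on the physical coefficients, on $m,s,K$, and on the number $\Lambda$ when it appears in a hypothesis. They do not depend on time. We write $A\sim B$ if $cA\le B\le CA$. For $U_0\in\cA_s(K)$ we have $\bar\rho,\bar n,\bar\theta\sim1$ and $|\bar u|\le C$, so the Galilean transformation only changes $K$.

We use the Gagliardo-Nirenberg and Moser inequalities
\begin{align}
\|\nabla^i\varphi\|_{2k/i}&\le C\|\varphi\|_\infty^{1-i/k}\|\nabla^k\varphi\|^{i/k},&&0\le i\le k,\label{GN}\\
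\|\partial^\alpha\varphi\,\partial^\beta\chi\|&\le C\big(\|\varphi\|_\infty\|\chi\|_{H^k}+\|\chi\|_\infty\|\varphi\|_{H^k}\big),&&|\alpha|+|\beta|\le k,\label{Moser}
\end{align}
and the bound $\|G(\varphi)\|_{H^k}\le C(\|\varphi\|_\infty)\|\varphi\|_{H^k}$ for smooth $G$ with $G(0)=0$; see \cite[Chapter 2]{Maj}.

A nonnegative function of time is \emph{bounded on average} if its integral over every interval of length at most one is at most $C$. We use Gronwall's lemma in the following form. Suppose that $y,d,\gamma_1,\gamma_2\ge0$, that $y(0)\le C$, that $\gamma_2$ is bounded on average, and that
\begin{equation}\label{Gron}
y'+cy+d\le\gamma_1y+\gamma_2,\qquad \int_{t_1}^{t_2}\gamma_1\dd t\le C+\frac c2(t_2-t_1)\quad(t_1\le t_2).
\end{equation}
Then $y\le C$, and $d$ is bounded on average.

\subsection{The entropy law}
Let $\phi(r)=r\log r-r+1$ and $\psi(r)=r-1-\log r$. The relative entropy and its dissipation are
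\begin{align*}
\cH&=\iint F\log\frac F{\bar nM}+\int\Big(R\bar\rho\,\phi(\rho/\bar\rho)+c_v\rho\,\psi(\theta/\bar\theta)+\frac{\rho|u-\bar u|^2}{2\bar\theta}\Big),\\
\cD&=\int\Big(\frac{\bS:\nabla u}\theta+\kappa\frac{|\nabla\theta|^2}{\theta^2}\Big)+\iint\frac{|J|^2}{\theta F}.
\end{align*}
Each of these terms is nonnegative.

\begin{Lemma}\label{Lent}
Every strong solution satisfies
\begin{equation}\label{ent}
\cH(t)+\int_0^t\cD\dd t'=\cH(0),\qquad \|f\|_{L^1_{x,v}}^2\le2\bar n\cH .
\end{equation}
At any time when $\Lambda^{-1}\le\rho,\theta\le\Lambda$ and $\|U\|_{X^0}\le\Lambda$,
\begin{equation}\label{Hcomp}
c\|(\sigma,u,\vartheta)\|^2\le\cH\le C\|U-\bar U\|_{X^0}^{3/4}.
\end{equation}
\end{Lemma}

\begin{proof}
Test \eqref{kin} with $\log(1+F/\eps)$ and use the conservation of mass. This gives
\[
\ddt\iint\Big(F\log(F+\eps)+\eps\log\big(1+\tfrac F\eps\big)\Big)
=3\iint\Big(F-\eps\log\big(1+\tfrac F\eps\big)\Big)-\iint\frac{\theta|\nabla_vF|^2}{F+\eps}.
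\]
Integrate in time and let $\eps\to0$, by dominated and monotone convergence. We obtain
\[
\ddt\iint F\log F=3\bar n-\iint\frac{\theta|\nabla_vF|^2}F=\int\frac\cQ\theta-\iint\frac{|J|^2}{\theta F}.
\]
By \eqref{sig} and \eqref{temp},
\[
\ddt\int\rho(R\log\rho-c_v\log\theta)=-\int\Big(\frac{\bS:\nabla u+\cQ}\theta+\kappa\frac{|\nabla\theta|^2}{\theta^2}\Big).
\]
The sum of these two entropies differs from $\cH$ by a conserved quantity, which proves the identity in \eqref{ent}. The inequality there is Pinsker's.

Under the stated bounds, the fluid part of $\cH$ is comparable to $\|(\sigma,u,\vartheta)\|^2$. The kinetic part equals $\iint\big(F\log F-\bar nM\log(\bar nM)+|v|^2f/(2\bar\theta)\big)$. To conclude, use
\[
|r\log r-r'\log r'|\le C|r-r'|^{3/4}+C(r+r')|r-r'|\qquad(r,r'\ge0)
\]
and H\"older's inequality $\iint|f|^{3/4}\le C|f|_m^{3/4}$.
\end{proof}

\subsection{Coercivity estimate for the kinetic equation}
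Let $g$ solve \eqref{lin} with $g\in C_tY^0$ and $\nabla_vg,h\in L^2_tY^0$. Put $B(t)=1+\|u\|_\infty^2+\|\theta\|_\infty$. Multiplication by $\jv^{2m}g$ gives
\begin{align*}
\frac12\ddt|g|_m^2+\Big(m-\frac32\Big)|g|_m^2+|\sqrt\theta\nabla_vg|_m^2
={}&m|g|_{m-1}^2+\frac12\iint g^2(u\cdot\nabla_v+\theta\Delta_v)\jv^{2m}\\
&-\iint h\cdot\nabla_v(\jv^{2m}g).
\end{align*}
Since $m\ge4$, there is $C_1=C_1(m)$ such that
\begin{equation}\label{basic}
\ddt|g|_m^2+4|g|_m^2+2|\sqrt\theta\nabla_vg|_m^2\le C_1B|g|_{m-1}^2+C_1|h|_m\big(|g|_m+|\nabla_vg|_m\big).
\end{equation}
The next lemma uses the transport term to remove $|g|_{m-1}^2$.

\begin{Lemma}\label{Lcoer}
For each $\Lambda\ge1$ there are a quadratic form $\cN(g)\sim|g|_m^2$ and a seminorm $[g]$, with $[\partial^\alpha g]\le C_\alpha\|g\|_{L^1_{x,v}}$ for all $\alpha$, such that solutions of \eqref{lin} have the following properties.
\begin{enumerate}
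\item At almost every time when $\Lambda^{-1}\le\theta\le\Lambda$ and $|u|\le\Lambda$,
\begin{equation}\label{coer}
\ddt\cN(g)+c\big(|g|_m^2+|\nabla_vg|_m^2\big)\le C|h|_m^2+C[g]^2 .
\end{equation}
\item If $h=0$, then $\ddt\cN(g)\le CB\,\cN(g)$ at almost every time.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $G=\jv^{m-1}g$ satisfies $\partial_tG+v\cdot\nabla_xG=S$, where
\begin{equation}\label{Sbound}
\|S\|_{L^2_xH^{-1}_v}\le C\sqrt B\big(|g|_m+|\sqrt\theta\nabla_vg|_m\big)+C|h|_m .
\end{equation}
Its unitary Fourier transform, with variables $(\xi,\eta)\in2\pi\mathbb Z^3\times\R^3$, obeys $\partial_t\hat G=\xi\cdot\nabla_\eta\hat G+\hat S$. For $0<\eps<1$ define
\[
\omega(\xi,\eta)=\mathbf 1_{\{|\xi|>\eps^{-2}\}}\frac{\xi\cdot\eta}{|\xi|^2(1+\eps|\eta|^2)},\qquad
\cK(g)=\sum_\xi\int\omega|\hat G|^2\dd\eta .
\]
Then $\langle\eta\rangle|\omega|\le\eps$. For $|\xi|>\eps^{-2}$,
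\[
\xi\cdot\nabla_\eta\omega=\frac1{1+\eps|\eta|^2}-\frac{2\eps(\xi\cdot\eta)^2}{|\xi|^2(1+\eps|\eta|^2)^2}\ge\max\{1-3\eps|\eta|^2,-1\}.
\]
Consequently $|\cK(g)|\le\eps|g|_{m-1}^2$ and
\begin{equation}\label{Kder}
\ddt\cK(g)\le-\sum_\xi\int(\xi\cdot\nabla_\eta\omega)|\hat G|^2\dd\eta+2\eps\|S\|_{L^2_xH^{-1}_v}|g|_{m-1}.
\end{equation}

Let $g_\xi(v)$ be the Fourier coefficients of $g$ in $x$, and set $[g]^2=\sum_{|\xi|\le\eps^{-2}}\|g_\xi\|_{L^1_v}^2$. By Rellich's theorem and Ehrling's lemma,
\[
\|\jv^{m-1}g_\xi\|_{L^2_v}^2\le\eps\|\jv^m(g_\xi,\nabla_vg_\xi)\|_{L^2_v}^2+C_\eps\|g_\xi\|_{L^1_v}^2 .
\]
Use this for the modes $|\xi|\le\eps^{-2}$. At the times considered in (1), \eqref{Sbound} and \eqref{Kder} then give
\[
\ddt\cK(g)+|g|_{m-1}^2\le C\eps\big(|g|_m^2+|\nabla_vg|_m^2+|h|_m^2\big)+C_\eps[g]^2,
\]
with $C$ independent of $\eps$. At these times $B\le3\Lambda^2$. Take $\cN(g)=|g|_m^2+3C_1\Lambda^2\cK(g)$ and fix $\eps$ small. Then $\cN(g)\sim|g|_m^2$, and \eqref{coer} follows from \eqref{basic}.

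For (2), use $\xi\cdot\nabla_\eta\omega\ge-1$ in \eqref{Kder}. The term $|\sqrt\theta\nabla_vg|_m$ coming from \eqref{Sbound} is absorbed by \eqref{basic}.
\end{proof}

When $\rho,\theta\sim1$ and $\|u\|_\infty+|F|_m\le C$, Lemma \ref{Lent} gives $|h_0|_m^2+[\partial^\alpha f]^2\le C\cH$. In particular,
\begin{equation}\label{fzero}
\ddt\cN(f)+c\big(|f|_m^2+|\nabla_vf|_m^2\big)\le C\cH .
\end{equation}

\subsection{Main results}
The first theorem concerns planar data of arbitrary size.

\begin{Theorem}\label{T1}
Let $s\ge3$, let $K\ge1$ be arbitrary, and let $U_0\in\cA_s(K)$ be independent of $(x_2,x_3)$. Then \eqref{mass}--\eqref{data} has a unique global strong solution. It is planar, and for all $t\ge0$,
\begin{equation}\label{main}
C^{-1}\le\rho,\theta\le C,\qquad\|U(t)-\bar U\|_{X^s}\le Ce^{-\lambda t},
\end{equation}
where $C,\lambda>0$ depend only on $K,s,m$ and the physical coefficients.

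Moreover, let $K_0$ be an upper bound for $\cH(0)$, $\bar n^{\pm1}$, $\bar\theta^{\pm1}$ and $\|\rho_0^{\pm1}\|_\infty$. Then
\begin{equation}\label{mainH}
C_0^{-1}\le\rho\le C_0,\qquad\cH(t)\le3e^{-\lambda_0t}\cH(0),
\end{equation}
where $C_0,\lambda_0>0$ depend only on $K_0$ and the physical coefficients.
\end{Theorem}

The second theorem requires no symmetry.

\begin{Theorem}\label{T2}
Let $s\ge4$ and let $K\ge1$ be arbitrary. There is $\eps_0>0$, depending only on $K,s,m$ and the physical coefficients, such that for every $U_0\in\cA_s(K)$ with
\[
\|\partial_{x_2}U_0\|_{X^0}+\|\partial_{x_3}U_0\|_{X^0}\le\eps_0,
\]
the problem \eqref{mass}--\eqref{data} has a unique global strong solution, and \eqref{main} holds.
\end{Theorem}

\begin{Remark}
The function $F_0$ may vanish on open sets and need only decay polynomially in $v$. Small periodic perturbations of the kind considered in \cite{MW} satisfy the hypotheses of Theorem \ref{T2}, although we measure $F$ in a different norm. We make no claim for large three-dimensional data with large transverse derivatives.
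\end{Remark}

\section{Global existence of large planar solutions}

\subsection{A priori estimates}
Let $U$ be a strong solution on $[0,T]$ with $U_0\in\cA_s(K)$. We first show that planar solutions satisfy
\begin{equation}\label{hyp}
\Lambda^{-1}\le\rho,\theta\le\Lambda,\qquad|u|\le\Lambda,\qquad\|F\|_Z\le\Lambda
\end{equation}
with $\Lambda$ independent of $T$, and we estimate the time integral of
\[
a(t)=\|(\sigma,u,\vartheta)\|_{W^{1,\infty}}^2+\|\nabla u\|_\infty^4+\|\nabla_vf\|_Z^2 .
\]
We then show, without using symmetry, that these quantities control the norm of $X^s$.

\subsubsection{Estimates for planar solutions}
Here $U$ is planar and we write $x$ for $x_1$. With $A=\operatorname{diag}(\nu,\mu,\mu)$ we have $\bS:\nabla u=Au_x\cdot u_x$ and
\begin{align}
&(\rho u)_t+(\rho u_1u)_x+(p_x,0,0)=Au_{xx}+\cM,\label{pmom}\\
&(\rho E)_t+\big((\rho E+p)u_1\big)_x=\Theta_{xx}+\cF,\qquad\Theta=\kappa\theta+\tfrac12Au\cdot u.\label{pene}
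\end{align}
Let $\cI\varphi$ be the mean-zero primitive of $\varphi-\int\varphi$, so that $\|\cI\varphi\|_\infty\le2\|\varphi\|_1$. Until the end of the proof of Proposition \ref{P2}, constants depend on the data only through $K_0$. By \eqref{Hcomp}, one can take $K_0\le C(K)$.

Conservation of mass and energy gives $\|(\rho E,\rho u,j,e)\|_1\le C$. Put $\theta_*(t)=\bar\rho^{-1}\int\rho\theta$. Jensen's inequality yields $c_v\bar\rho\,\psi(\theta_*/\bar\theta)\le\cH(0)$, so $\theta_*\sim1$. The function $\theta(t,\cdot)$ takes the value $\theta_*(t)$, and
\[
\|(\log\theta)_x\|_1^2\le C\cD,\qquad\|(\sqrt\theta)_x\|_1^2\le C\cD\int\theta .
\]
Hence
\begin{equation}\label{theta0}
\min_x\theta\ge ce^{-C\sqrt\cD},\qquad\|\theta\|_\infty\le C\Big(1+\cD\int\theta\Big).
\end{equation}
Set $\cT(t)=\int(1+n)\theta$. By the Cauchy-Schwarz inequality, $\|u_x\|_1^2\le C\cD\int\theta$ and $\|\cM\|_1^2\le\cD\int n\theta$. The first identity in \eqref{cons} bounds a weighted mean of $u$ by $C\|\cM\|_1$. Therefore
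\begin{equation}\label{u0}
\|u\|_\infty+\|u_x\|_1+\|\cM\|_1\le C\sqrt{\cT\cD}.
\end{equation}

The following estimate is the key step. It uses no pointwise bound for $\rho$ or $n$.

\begin{Proposition}\label{P1}
For $0\le t_1\le t_2\le T$,
\begin{equation}\label{key}
\int_{t_1}^{t_2}\cT\dd t\le C(1+t_2-t_1),\qquad\int_{t_1}^{t_2}\sqrt{\cT\cD}\dd t\le C(1+t_2-t_1)^{1/2}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\chi=-\cI\cI\rho$ and $\Phi=\cI(\rho u_1)$. Then
\[
\chi_{xx}=\bar\rho-\rho,\qquad\chi_t=\Phi,\qquad|\chi|+|\chi_x|+|\Phi|\le C.
\]
Testing \eqref{pene} with $\chi$ gives
\[
\ddt\int\rho E\chi=\int\rho E\Phi+\int(\rho E+p)u_1\chi_x+\int\Theta(\bar\rho-\rho)+\int\cF\chi .
\]
We have $\Theta\ge\kappa\theta$, $\int\rho\Theta\le C$ and $\|\cF\|_1\le C(1+\|u\|_\infty)+3\int n\theta$. Thus
\[
\kappa\bar\rho\int\theta\le\ddt\int\rho E\chi+C\Big(1+\|u\|_\infty+\int n\theta\Big).
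\]
The energy balance of the particles in \eqref{moments} gives
\[
3\int n\theta=\frac12\ddt\int e+\int(e-u\cdot j)\le\frac12\ddt\int e+C(1+\|u\|_\infty).
\]
Add a large multiple of this inequality to the previous one. We obtain a function $\Psi(t)$, with $|\Psi|\le C$, such that $\cT\le\Psi'+C(1+\|u\|_\infty)$. By \eqref{u0} and Young's inequality,
\[
\cT\le2\Psi'+C(1+\cD).
\]
Integration and \eqref{ent} prove the first estimate. The second follows from the Cauchy-Schwarz inequality and \eqref{ent}.
\end{proof}

\begin{Proposition}\label{P2}
On $[0,T]$,
\begin{equation}\label{dens}
c\le\rho\le C,\qquad c(1-\cD)\le\theta\le C(1+\cD),\qquad\|u\|_\infty^2\le C\cD .
\end{equation}
\end{Proposition}

\begin{proof}
We use an Eulerian form of the representation in \cite{KS}. Applying $\cI$ to the first component of \eqref{pmom}, we find
\[
\nu u_{1x}-\dot\Phi=p-P+r,\qquad P(t)=\int(\rho u_1^2+p),\qquad r=u_1\int\rho u_1-\cI\cM_1 .
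\]
Here $P\sim1$, because $P\ge R\bar\rho\theta_*$, and $|r|\le C\sqrt{\cT\cD}$ by \eqref{u0}. The function $w=\rho^{-1}e^{-\Phi/\nu}$ is comparable to $\rho^{-1}$ and satisfies
\begin{equation}\label{weq}
\nu\dot w+(P-r)w=R\theta e^{-\Phi/\nu}.
\end{equation}
Let $w_+(t)$ and $w_-(t)$ be its maximum and minimum, which are Lipschitz in $t$. Since $\int\theta\le Cw_+\int\rho\theta\le Cw_+$, \eqref{theta0} and \eqref{weq} imply
\[
w_+'+cw_+\le C+C\big(\cD+\sqrt{\cT\cD}\big)w_+ .
\]
By \eqref{ent} and \eqref{key}, this has the form \eqref{Gron}. Hence $w_+\le C$. Similarly,
\[
w_-'+C\big(1+\sqrt{\cT\cD}\big)w_-\ge ce^{-C\sqrt\cD},
\]
and the coefficient of $w_-$ is bounded on average. For $t\le1$ we get $w_-(t)\ge cw_-(0)$. For $t\ge1$, Jensen's inequality and \eqref{ent} give
\[
w_-(t)\ge c\int_{t-1}^te^{-C\sqrt\cD}\dd t'\ge c.
\]
Thus $\rho\sim1$, and so $\int\theta+\|u\|\le C$. The bounds for $\theta$ now follow from \eqref{theta0}. If $\cD\le1$, then $\cT\le C$ and the bound for $u$ is \eqref{u0}. If $\cD>1$, use $\|u\|_\infty\le\|u\|+\|u_x\|_1\le C+C\sqrt\cD$.
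\end{proof}

\begin{Proposition}\label{P3}
On $[0,T]$ we have $|F|_m+\|(\rho,u,\theta)\|_{H^1}\le C$ and $\theta\ge c$.
\end{Proposition}

\begin{proof}
{\bf Step 1: the distribution function.}
When $\cD\le1$, \eqref{dens} allows us to apply Lemma \ref{Lcoer}(1) to $F$ with a fixed $\Lambda$, and $[F]\le C\bar n$. When $\cD>1$, we have $B\le C\cD$ and apply Lemma \ref{Lcoer}(2). In both cases,
\[
\ddt\cN(F)+c\,\cN(F)\le C+C\cD\,\cN(F).
\]
By \eqref{Gron},
\begin{equation}\label{FL2}
|F|_m+\|(n,j,e)\|\le C,\qquad\|\cM\|^2\le C(1+\cD).
\end{equation}

{\bf Step 2: the total energy in $L^2$.}
Multiply \eqref{pene} by $E$ and the $i$th component of \eqref{pmom} by $u_i^3$. Discard the nonpositive terms $-3n\theta E$ and $-nu_i^4$. By \eqref{dens} and \eqref{FL2},
\[
\|pu_1\|^2+\int(e+|u||j|)E\le C(1+\cD)(1+\|E\|^2).
\]
It follows that
\begin{align*}
\ddt\int\rho E^2+c\|\theta_x\|^2&\le C\sum_i\|u_iu_{ix}\|^2+C(1+\cD)(1+\|E\|^2),\\
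\ddt\sum_i\int\rho u_i^4+c\sum_i\|u_iu_{ix}\|^2&\le C(1+\cD)(1+\|E\|^2).
\end{align*}
Let $y=1+\int\rho E^2+C_2\sum_i\int\rho u_i^4$ with $C_2$ large. Then $y\sim1+\|E\|^2$. Moreover $\|E\|^2\le\|E\|_1\|E\|_\infty\le C(1+\cD)$. Therefore
\[
y'+y+c\|\theta_x\|^2\le C\cD y+C(1+\cD).
\]
Hence $\|\theta\|\le C$, and $\|\theta_x\|^2$ and $\|\theta\|_\infty^2$ are bounded on average.

{\bf Step 3: first derivatives.}
The continuity equation gives $(\partial_t+u_1\partial_x)\tau_x=\tau u_{1xx}$. So the effective velocity $z=u_1-\nu\tau_x=u_1+\nu\rho_x/\rho^2$ satisfies
\begin{equation}\label{zeq}
\dot z+\frac p\nu z=\frac p\nu u_1-R\theta_x+\tau\cM_1 .
\end{equation}
Multiply \eqref{zeq}, \eqref{vel} and \eqref{temp} by $\rho z$, $-u_{xx}$ and $-\theta_{xx}$, respectively. Using $\|u_x\|_\infty\le\|u_{xx}\|$, we obtain
\begin{align}
\ddt\int\rho z^2+c\int\theta z^2&\le C\|z\|\big(\|\theta\|\|u\|_\infty+\|\theta_x\|+\|\cM\|\big),\label{e1}\\
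\ddt\|u_x\|^2+c\|u_{xx}\|^2&\le C\big(\|u\|_\infty^2\|u_x\|^2+\|\theta\|_\infty^2\|\rho_x\|^2+\|\theta_x\|^2+\|\cM\|^2\big),\label{e2}\\
\ddt\|\theta_x\|^2+c\|\theta_{xx}\|^2&\le C\big(\|u\|_\infty^2\|\theta_x\|^2+(\|\theta\|_\infty^2+\|u_{xx}\|^2)\|u_x\|^2+\|\cQ\|^2\big).\label{e3}
\end{align}
We apply \eqref{Gron} to these in turn. Since $\theta\ge c(1-\cD)$, \eqref{e1} gives $\|z\|\le C$, and thus $\|\rho_x\|\le C$. Since $\|u\|_\infty^2\le C\cD$ and $\|u_x\|\le\|u_{xx}\|$, \eqref{e2} shows that $\|u\|_{H^1}\le C$ and that $\|u_{xx}\|^2$ is bounded on average. Now $\|\cQ\|\le C(1+\|\theta\|_\infty)$, so the right side of \eqref{e3} is bounded on average. Hence $\|\theta\|_{H^1}\le C$.

{\bf Step 4: the lower bound for the temperature.}
By \eqref{temp},
\[
c_v\rho\dot\theta-\kappa\theta_{xx}\ge-\frac{p^2}{4\nu}-3n\theta .
\]
Multiply by $-\theta^{-3}$ and put $\zeta=1/\theta$. Using $\|\zeta\|_\infty^2\le\|\zeta\|^2+2\|\zeta\|\|\zeta_x\|$, we get
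\[
\frac{c_v}2\ddt\int\rho\zeta^2+3\kappa\|\zeta_x\|^2\le C\|\zeta\|_1+3\bar n\|\zeta\|_\infty^2\le\kappa\|\zeta_x\|^2+C\Big(1+\int\rho\zeta^2\Big).
\]
Thus a bound for $\|\zeta\|$ propagates over one unit of time. Such a bound holds at $t=0$. Every interval of length one contains a time at which $\cD\le\cH(0)$, and at that time $\|\zeta\|\le C$ by \eqref{theta0}. Hence $\|\zeta\|\le C$ on $[0,T]$. Finally $\|(\log\theta)_x\|_1\le\|\zeta\|\|\theta_x\|\le C$, which gives $\theta\ge c\theta_*\ge c$.
\end{proof}

\begin{Proposition}\label{P4}
The bounds \eqref{hyp} hold on $[0,T]$ with $\Lambda\le C$, and
\begin{equation}\label{aint}
\int_0^Ta\dd t\le C+C\int_0^T\cH\dd t .
\end{equation}
\end{Proposition}

\begin{proof}
By Proposition \ref{P3}, $\|(u_x,\theta_x)\|^2\le C\min\{1,\cD\}$. The function $f_x$ solves \eqref{lin} with $h=\theta_x\nabla_vF-u_xF$. Writing $F=\bar nM+f$ and using \eqref{Zplanar}, we find
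\[
|h|_m^2\le C\cD+C\|(f,\nabla_vf)\|_Z^2\le C\cD+\eps|(f_x,\nabla_vf_x)|_m^2+C_\eps|(f,\nabla_vf)|_m^2 .
\]
Apply \eqref{coer} to $f_x$, fix $\eps$ small, and add a large multiple $C_3$ of \eqref{fzero}:
\[
\ddt\big(\cN(f_x)+C_3\cN(f)\big)+c\|(f,\nabla_vf)\|_{Y^1}^2\le C(\cD+\cH).
\]
Hence $\|f\|_{Y^1}\le C$, and \eqref{hyp} follows from \eqref{Zplanar}. Also, the time integral of
\[
\Gamma=\cD+\cH+\|(f,\nabla_vf)\|_{Y^1}^2
\]
is bounded by the right side of \eqref{aint}.

Since $\cM$ and $\cQ$ vanish at $\bar U$, we have
\[
\|(u,\vartheta)\|_{H^1}^2+\|\cM\|_\infty^2+\|\cQ\|^2\le C\Gamma .
\]
The right sides of \eqref{e1}, \eqref{e2} and \eqref{e3} are therefore at most $C\|z\|\sqrt\Gamma$, $C(\Gamma+\|z\|^2)$ and $C(\Gamma+\|u_{xx}\|^2)$. Integrating them in this order, and using $\theta\ge c$, gives
\[
\int_0^T\|(z,u_{xx},\theta_{xx})\|^2\dd t\le C+C\int_0^T\Gamma\dd t .
\]
As $p\ge c$, integration of \eqref{zeq} along the flow yields
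\[
\|z(t)\|_\infty\le Ce^{-ct}+C\int_0^te^{-c(t-t')}\big(\sqrt\Gamma+\|\theta_{xx}\|\big)\dd t' .
\]
By Young's convolution inequality, $\int_0^T\|z\|_\infty^2\dd t\le C+C\int_0^T\Gamma\dd t$. Finally, $\sigma$ vanishes at some point and $\|u_x\|_\infty^4\le C\|u_x\|^2\|u_{xx}\|^2$. Thus
\[
a\le C\big(\Gamma+\|z\|_\infty^2+\|(u_{xx},\theta_{xx})\|^2\big),
\]
and \eqref{aint} follows.
\end{proof}

\subsubsection{Higher-order estimates in three dimensions}

\begin{Proposition}\label{P5}
Let $3\le k\le s$. Let $U$ be a strong solution, not necessarily planar, satisfying \eqref{hyp} on a time interval. On this interval there is a functional $\cE_k\sim\|U-\bar U\|_{X^k}^2+\cH$ such that
\begin{equation}\label{high}
\ddt\cE_k+c\big(\cE_k+\|\nabla_vf\|_{Y^k}^2\big)\le Ca\,\cE_k+C\cH .
\end{equation}
\end{Proposition}

\begin{proof}
Put
\[
\cX=\|(\sigma,u,\vartheta,f)\|_{X^k}^2\sim\|U-\bar U\|_{X^k}^2,\qquad
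\cR=\|\nabla^k(u,\theta)\|^2+\|(\sigma,u,\vartheta,f)\|_{X^{k-1}}^2 .
\]

{\bf Step 1: the fluid.}
We use the energy method of \cite{MN}. For $|\beta|=k-1$ write $(\sigma^\beta,u^\beta,\theta^\beta)=\partial^\beta(\sigma,u,\theta)$. Then
\begin{equation}\label{diffeq}
\partial_tu^\beta-\tau Lu^\beta+R\bar\theta\nabla\sigma^\beta=r_1,\qquad c_v\partial_t\theta^\beta-\kappa\tau\Delta\theta^\beta=r_2,
\end{equation}
where
\begin{align*}
r_1&=[\partial^\beta,\tau]Lu-\partial^\beta(u\cdot\nabla u+R\vartheta\nabla\sigma)+\partial^\beta(\tau\cM-R\nabla\theta),\\
r_2&=\kappa[\partial^\beta,\tau]\Delta\theta-\partial^\beta(c_vu\cdot\nabla\theta+R\vartheta\dv u-\tau\bS:\nabla u)+\partial^\beta(\tau\cQ-R\bar\theta\dv u).
\end{align*}
The commutators are sums of products $\partial^\gamma\nabla\tau\,\partial^{\gamma'}\nabla(u,\theta)$ with $|\gamma|+|\gamma'|=k-1$. By \eqref{Moser}, the first two groups of terms in each $r_i$ have $L^2$ norm at most $C\sqrt{a\cX}$. The quartic term in $a$ is needed here for $\tau\bS:\nabla u$.

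The quantities $\tau\cM$ and $\tau\cQ$ are smooth functions of $(\sigma,u,\vartheta,n-\bar n,j,e-3\bar n\bar\theta)$ that vanish at the origin. These arguments are bounded by \eqref{hyp}. Consequently
\[
\|(r_1,r_2)\|^2\le C(a\cX+\cR).
\]
From \eqref{sig} and \eqref{Moser},
\[
\frac12\ddt\|\nabla\sigma^\beta\|^2+\langle\nabla\dv u^\beta,\nabla\sigma^\beta\rangle\le C\sqrt a\,\cX .
\]
Test the equations \eqref{diffeq} with $-Lu^\beta$ and $-\Delta\theta^\beta$, and add $\nu R\bar\theta$ times the last inequality. The coupling terms cancel, because $\langle\nabla\sigma^\beta,Lu^\beta\rangle=\nu\langle\nabla\sigma^\beta,\nabla\dv u^\beta\rangle$. Since $\|Lu^\beta\|\ge\mu\|\nabla^2u^\beta\|$, we get
\begin{multline*}
\ddt\Big(\nu R\bar\theta\|\nabla\sigma^\beta\|^2+\langle-Lu^\beta,u^\beta\rangle+c_v\|\nabla\theta^\beta\|^2\Big)+c\|\nabla^2(u^\beta,\theta^\beta)\|^2\\
\le C(a+\sqrt a)\cX+C\cR .
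\end{multline*}
The density is damped through the cross term:
\begin{align*}
\ddt\langle u^\beta,\nabla\sigma^\beta\rangle+R\bar\theta\|\nabla\sigma^\beta\|^2
&=\langle\tau Lu^\beta+r_1,\nabla\sigma^\beta\rangle+\langle\dv u^\beta,\dv u^\beta+\partial^\beta(u\cdot\nabla\sigma)\rangle\\
&\le\tfrac12R\bar\theta\|\nabla\sigma^\beta\|^2+C\|\nabla^2u^\beta\|^2+C(a\cX+\cR).
\end{align*}
Add a small multiple of this inequality and sum over $\beta$. By Poincar\'e's inequality, the resulting functional satisfies $\cE^{\rm fl}\sim\|\nabla^k(\sigma,u,\theta)\|^2$, and
\begin{equation}\label{hfl}
\ddt\cE^{\rm fl}+c\big(\|\nabla^k\sigma\|^2+\|\nabla^{k+1}(u,\theta)\|^2\big)\le C(a+\sqrt a)\cX+C\cR .
\end{equation}

{\bf Step 2: the particles.}
For $1\le i\le k$, the inequalities of H\"older and Young and \eqref{GN} give
\begin{align*}
\big\||\nabla^i\theta|\,|\nabla^{k-i}\varphi|\big\|
&\le C\big(\|\theta\|_\infty\|\nabla^k\varphi\|\big)^{1-i/k}\big(\|\varphi\|_\infty\|\nabla^k\theta\|\big)^{i/k}\\
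&\le\eps\|\nabla^k\varphi\|+C_\eps\|\varphi\|_\infty\|\nabla^k\theta\| .
\end{align*}
The same holds with $u$ in place of $\theta$. Apply this to \eqref{halpha} for each fixed $v$, with $\varphi=\nabla_vF$ or $\varphi=F$. Since $\|(F,\nabla_vF)\|_Z^2\le C(1+a)$, we obtain for $|\alpha|=k$
\[
|h_\alpha|_m^2\le\eps|\nabla^k(f,\nabla_vf)|_m^2+C_\eps(1+a)\|\nabla^k(u,\theta)\|^2 .
\]
Then \eqref{coer} yields
\begin{equation}\label{hkin}
\ddt\sum_{|\alpha|=k}\cN(\partial^\alpha f)+c|\nabla^k(f,\nabla_vf)|_m^2\le C(a\cX+\cR+\cH).
\end{equation}

{\bf Step 3: conclusion.}
By interpolation and \eqref{Hcomp},
\[
\cR\le\eps\big(\|\nabla^k\sigma\|^2+\|\nabla^{k+1}(u,\theta)\|^2+|\nabla^kf|_m^2\big)+C_\eps\big(\cH+|f|_m^2\big).
\]
Define
\[
\cE_k=\cE^{\rm fl}+\sum_{|\alpha|=k}\cN(\partial^\alpha f)+C_4\cN(f)+\cH .
\]
Add \eqref{hfl}, \eqref{hkin}, $C_4$ times \eqref{fzero}, and $\cH'\le0$. Choosing $\eps$ small and then $C_4$ large removes $\cR$. The remaining dissipation, together with $\cH$, dominates $\cE_k+\|\nabla_vf\|_{Y^k}^2$. Young's inequality applied to $\sqrt a\,\cX$ completes the proof.
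\end{proof}

\subsection{Global existence}
The local theory is standard. We include the argument for the spaces used here.

\begin{Theorem}\label{Tloc}
For $s\ge3$ and $U_0\in\cA_s(K)$ there is a unique strong solution on a time interval whose length depends on the data only through $K$. If two strong solutions $U,U'$ take values in $\cA_3(K)$ on $[0,T]$, then
\begin{equation}\label{stab}
\int_0^T\|\nabla_vF\|_{Y^3}^2\dd t\le C_T,\qquad\sup_{[0,T]}\|U-U'\|_{X^0}\le C_T\|U(0)-U'(0)\|_{X^0}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $\mathcal B$ be the set of $\tilde W=(\tilde u,\tilde\theta)$ on $[0,T]$, $T\le1$, such that
\[
\tilde\theta\ge\frac1{2K},\qquad\|\tilde W\|_{L^\infty_tH^s}+\|\tilde W\|_{L^2_tH^{s+1}}\le K_1 .
\]
It is complete for the norm of $L^\infty_tL^2\cap L^2_tH^1$.

Given $\tilde W\in\mathcal B$, solve the linear equations \eqref{mass} and \eqref{kin} with coefficients $\tilde W$. The latter is solved by Lions' variational method, and $F\ge0$ by the weak maximum principle, as in \cite[Appendix A]{Deg}. If $K_1\sqrt T$ is small, then $\|\rho\|_{H^s}\le2K$ and $\rho\ge1/(2K)$. For $1\le|\alpha|\le s$, \eqref{Moser} and interpolation give
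\[
|h_\alpha|_m\le C(K_1)\|(F,\nabla_vF)\|_{Y^{s-1}}\le\eps\|\nabla_vF\|_{Y^s}+C(K_1,\eps)\big(\|F\|_{Y^s}+|\nabla_vF|_m\big).
\]
Use \eqref{basic} first for $F$ and then for $\partial^\alpha F$. We obtain
\begin{equation}\label{linF}
\|F\|_{L^\infty_tY^s}+\|\nabla_vF\|_{L^2_tY^s}\le C(K_1).
\end{equation}
This argument uses only the $L^\infty_tH^s$ norm of $\tilde W$ and the lower bound of $\tilde\theta$, and it works on any finite interval. So it also proves the first estimate in \eqref{stab}.

Next define $W=(u,\theta)$ by the linear parabolic equations with principal parts $\partial_tu-\tau Lu$ and $c_v\partial_t\theta-\kappa\tau\Delta\theta$, all other terms of \eqref{vel}--\eqref{temp} being evaluated at $(\rho,\tilde W,F)$. These terms are bounded in $L^\infty_tH^{s-1}$ by $C(K_1)$. Hence
\[
\|W\|_{L^\infty_tH^s}+\|W\|_{L^2_tH^{s+1}}\le C+C(K_1)\sqrt T,\qquad\|\theta(t)-\theta_0\|_\infty\le C(K_1)\sqrt T,
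\]
where the first $C$ does not depend on $K_1$. For $K_1$ large and then $T$ small, $W\in\mathcal B$.

Denote by $\delta$ the difference of two such constructions. The $L^2$ energy estimates give
\begin{align*}
\ddt\|\delta\rho\|^2&\le C\|\delta\rho\|\big(\|\delta\rho\|+\|\delta\tilde W\|_{H^1}\big),\\
\ddt|\delta F|_m^2&\le C|\delta F|_m^2+C\big(1+\|\nabla_vF\|_{Y^2}^2\big)\|\delta\tilde W\|^2,\\
\ddt\|\delta W\|^2+c\|\nabla\delta W\|^2&\le C\big(\|(\delta\rho,\delta W)\|^2+|\delta F|_m^2\big)+C\|\delta W\|\|\delta\tilde W\|_{H^1}.
\end{align*}
In the last line the term containing $\nabla\delta\log\rho$ is integrated by parts, and we use
\[
\int|\delta\tau||\nabla^2W||\delta W|\le C\|\delta\rho\|\|\nabla^2W\|_3\|\delta W\|_6 .
\]
By \eqref{linF}, the map $\tilde W\mapsto W$ has Lipschitz constant $C\sqrt T$, so it is a contraction for small $T$. Its fixed point is a strong solution, whose continuity in $X^s$ comes from the linear equations. The same three inequalities with $\delta\tilde W=\delta W$ prove the second estimate in \eqref{stab}, and uniqueness.
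\end{proof}

\begin{proof}[Proof of global existence in Theorem \ref{T1}]
Let $[0,T^*)$ be the maximal interval of existence. The solution is planar, by uniqueness and translation invariance. By Proposition \ref{P4}, \eqref{hyp} holds on $[0,T^*)$, and $\int_0^ta\dd t'\le C(1+t)$.

Suppose $T^*<\infty$. Then \eqref{high} with $k=s$ shows that $U(t)$ stays in a fixed set $\cA_s(K')$. Theorem \ref{Tloc} extends the solution beyond $T^*$, a contradiction.
\end{proof}

\section{Large time behavior}

The dissipation $\cD$ does not control the densities $\rho$ and $n$. We recover them from a corrector, with the help of an elementary inequality.

\begin{Lemma}\label{Lpt}
There are absolute constants $c,C>0$ such that
\[
(rb-1)(r-1)+Cr\psi(b)\ge c\,\phi(r)\qquad\text{for all }r\ge0,\ b>0 .
\]
\end{Lemma}

\begin{proof}
Let $r\le4$. Since $|b-1|\le C\big(\sqrt{\psi(b)}+\psi(b)\big)$,
\[
(rb-1)(r-1)=(r-1)^2+r(r-1)(b-1)\ge\tfrac12(r-1)^2-Cr\psi(b).
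\]
The claim follows from $\phi(r)\le(r-1)^2$.

Let $r>4$, so that $\phi(r)\le r\log r$. If $b\ge r^{-1/2}$, then $(rb-1)(r-1)\ge\frac38r^{3/2}\ge cr\log r$. If $b<r^{-1/2}$, then $(rb-1)(r-1)\ge-r$ and $\psi(b)\ge\psi(r^{-1/2})\ge c\log r$. It suffices to take $C$ large.
\end{proof}

\begin{Proposition}\label{Pdec}
Let $U$ be a strong solution on $[0,T]$ and let $0\le t_0<T$. Assume either that
\begin{enumerate}
\item[\rm(i)] $U$ is planar, or that
\item[\rm(ii)] \eqref{hyp} holds on $[t_0,T]$.
\end{enumerate}
Then $\cH(t)\le3e^{-\lambda(t-t_0)}\cH(t_0)$ on $[t_0,T]$. In case {\rm(i)}, $\lambda$ depends only on $K_0$ and the physical coefficients.
\end{Proposition}

\begin{proof}
In case (i) we use Section 3 only up to Proposition \ref{P2}, so all constants have the stated dependence. Set $(q,q')=(1,\infty)$ in case (i) and $(q,q')=(2,2)$ in case (ii). In case (ii), $n$, $j$ and $e$ are bounded pointwise.

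{\bf Step 1: the corrector.}
Let $\mathfrak h(t,x)=\int F\log\frac F{nM}\dd v$. Then
\[
\iint F\log\frac F{\bar nM}=\int\mathfrak h+\bar n\int\phi(n/\bar n).
\]
Define $b>0$ by $\Pi_{11}=j_1^2/n+n\bar\theta b$. Where $n=0$, set $b=1$ and $|j|^2/n=0$. Let $M'$ be the Gaussian with mean $j/n$ and covariance $\bar\theta\operatorname{diag}(b,1,1)$. Since $\int F\log\frac F{nM'}\dd v\ge0$,
\begin{equation}\label{Gibbs}
\mathfrak h\ge\int F\log\frac{M'}M\dd v=\frac{|j|^2}{2\bar\theta n}+\frac n2\psi(b).
\end{equation}
Put $V=\nabla\Delta^{-1}(\rho-\bar\rho)$, $N=\nabla\Delta^{-1}(n-\bar n)$, and
\[
\cG=\cG_1+\cG_2,\qquad\cG_1=\int\rho u\cdot V,\qquad\cG_2=\int j\cdot N .
\]
We have $\|\rho-\bar\rho\|^2+\|n-\bar n\|_q^2\le C\cH$. This follows from Pinsker's inequality and from $\phi(r)\ge c(r-1)^2$ on bounded sets. Together with \eqref{Gibbs}, it gives
\begin{equation}\label{Gbound}
\|(\rho u,j)\|_q^2+\|(V,N)\|_{q'}^2\le C\cH,\qquad|\cG|\le C\cH .
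\end{equation}
Let $\mathbb P=\nabla\Delta^{-1}\dv$, an orthogonal projection in $L^2$. By \eqref{mass}, \eqref{mom} and \eqref{moments},
\begin{align}
\cG_1'&=\int p(\rho-\bar\rho)+\int(\rho u\otimes u-\bS):\nabla V+\int\cM\cdot V-\|\mathbb P(\rho u)\|^2,\label{G1}\\
\cG_2'&=\int\Pi:\nabla N-\int\cM\cdot N-\|\mathbb Pj\|^2 .\label{G2}
\end{align}
We claim that at almost every time
\begin{equation}\label{claim}
\cG'\ge c\cH-C\cD .
\end{equation}

{\bf Step 2: quantities controlled by $\cD$.}
In Steps 2 and 3 we assume, in case (i), that $\cD\le1$. In both cases we then have $\rho,\theta\sim1$, $|u|\le C$ and $\|\nabla(u,\theta)\|^2\le C\cD$. The Cauchy-Schwarz inequality
\[
\Big(\int\jv|J|\dd v\Big)^2\le\theta(n+e)\int\frac{|J|^2}{\theta F}\dd v
\]
implies
\begin{equation}\label{Jq}
\|\cM\|_q^2+\|\cF\|_q^2+\Big\|\int v\otimes J\dd v\Big\|_q^2\le C\cD .
\end{equation}
The identities \eqref{cons} control weighted means of $u$ and $\vartheta$, with weights bounded in $L^q$. Poincar\'e's inequality, applied first to $u$ and then to $\vartheta$, gives
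\begin{equation}\label{uq}
\|(u,\vartheta)\|_{q'}^2\le C\cD,\qquad\text{and hence}\qquad\int(n+e)(|u|^2+\vartheta^2)\le C\cD .
\end{equation}
Note that $\nabla_vF+vF/\bar\theta=\theta^{-1}(J+uF+\vartheta vF/\bar\theta)$. The Gaussian logarithmic Sobolev inequality \cite{Gr} therefore yields
\begin{equation}\label{LSI}
\int\mathfrak h\le\frac{\bar\theta}2\iint\frac{|\nabla_vF+vF/\bar\theta|^2}F\le C\cD .
\end{equation}
It follows that
\begin{equation}\label{Hsplit}
\cH\le C\cD+C\|\rho-\bar\rho\|^2+C\int\phi(n/\bar n).
\end{equation}

{\bf Step 3: the densities.}
Write $p=R\bar\theta\rho+R\rho\vartheta$ and note that $\|\nabla V\|=\|\rho-\bar\rho\|$. From \eqref{G1}, \eqref{Gbound}, \eqref{Jq} and \eqref{uq},
\[
\cG_1'\ge R\bar\theta\|\rho-\bar\rho\|^2-C\sqrt{\cD\cH}-C\cD .
\]

In case (ii), the identity $\Pi=n\theta I+j\otimes u+\int v\otimes J\dd v$ gives $\|\Pi-\bar\theta nI\|^2\le C\cD$. Also $\|j\|^2\le C\cD$, by \eqref{Gibbs} and \eqref{LSI}. So
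\[
\cG_2'\ge\bar\theta\|n-\bar n\|^2-C\sqrt{\cD\cH}-C\cD .
\]

In case (i), the only nonzero entry of $\nabla N$ is $\partial_{x_1}N_1=n-\bar n$, and $\|\mathbb Pj\|\le\|j_1\|$. The terms $j_1^2$ cancel. With $r=n/\bar n$, and using $\int(r-1)=0$,
\[
\int\big(\Pi_{11}(n-\bar n)-j_1^2\big)=\bar n^2\bar\theta\int(rb-1)(r-1)-\bar n\int\frac{j_1^2}n .
\]
Lemma \ref{Lpt} and \eqref{Gibbs} give, whatever the size of $\cD$,
\begin{equation}\label{G2pl}
\cG_2'\ge c\int\phi(n/\bar n)-C\int\mathfrak h-C\|\cM\|_1\sqrt\cH .
\end{equation}

In both cases, \eqref{Jq}, \eqref{LSI} and \eqref{Hsplit} now show that $\cG'\ge c\cH-C\sqrt{\cD\cH}-C\cD$. This implies \eqref{claim}.

{\bf Step 4: conclusion.}
It remains to consider case (i) with $\cD>1$. By \eqref{dens} we have $\cT\le C\cD$, so \eqref{u0} gives $\|u_x\|_1+\|\cM\|_1\le C\cD$. The functions $\rho$, $V$ and $\nabla V$ are bounded, and $\int\mathfrak h\le\cH\le\cH(0)\le C\cD$. Thus \eqref{G1} and \eqref{G2pl} give $\cG'\ge-C\cD$, and \eqref{claim} holds again.

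Choose $\eps>0$ so small that $\eps|\cG|\le\cH/2$ and $\eps C\le1$, with $C$ from \eqref{claim}. Then
\[
(\cH-\eps\cG)'\le-\eps c\,\cH\le-\tfrac23\eps c\,(\cH-\eps\cG).
\]
Since $\frac12\cH\le\cH-\eps\cG\le\frac32\cH$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the large time behavior in Theorem \ref{T1}]
Propositions \ref{P2} and \ref{Pdec} prove \eqref{mainH}. Proposition \ref{P4} then gives the pointwise bounds in \eqref{main} and $\int_0^\infty a\dd t\le C$. By \eqref{high},
\[
\cE_s(t)\le Ce^{-ct}\cE_s(0)+C\int_0^te^{-c(t-t')}\cH(t')\dd t'\le Ce^{-2\lambda t}
\]
for some $\lambda>0$. This is the decay in \eqref{main}.
\end{proof}

\section{The three-dimensional case}

We first show that a solution which comes close to equilibrium in $X^3$ converges in $X^s$.

\begin{Proposition}\label{Psmall}
There is $\delta_0>0$ with the following property. Let $U$ be the maximal strong solution with $U_0\in\cA_s(K)$, and suppose that $\|U(T)-\bar U\|_{X^3}\le\delta_0$ at some time $T$. Then $U$ is global, and for $t\ge T$,
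\[
c\le\rho,\theta\le C,\qquad\|U(t)-\bar U\|_{X^s}\le C\big(1+\|U(T)\|_{X^s}\big)e^{-\lambda(t-T)}.
\]
\end{Proposition}

\begin{proof}
For small $\delta_1$, the condition $\|U-\bar U\|_{X^3}\le\delta_1$ implies \eqref{hyp} with a fixed $\Lambda$. By Sobolev's inequality and \eqref{Hcomp}, it also implies
\[
a\le C\big(\cE_3+\|\nabla_vf\|_{Y^3}^2\big),\qquad\cE_3\le C\delta_1^{3/4}.
\]
Fix $\delta_1$ so small that the term $Ca\,\cE_3$ in \eqref{high} is absorbed by the left side. As long as the condition persists after time $T$,
\begin{equation}\label{small}
\ddt\cE_3+c\big(\cE_3+\|\nabla_vf\|_{Y^3}^2\big)\le C\cH .
\end{equation}
Since $\cH$ is nonincreasing, $\cE_3(t)\le\cE_3(T)+C\cH(T)\le C\delta_0^{3/4}$. For small $\delta_0$ this gives $\|U-\bar U\|_{X^3}\le\delta_1/2$. By continuity, the condition persists up to the maximal time $T^*$.

Proposition \ref{Pdec}(ii) shows that $\cH$ decays exponentially on $[T,T^*)$. Integrating \eqref{small} gives $\int_T^{T^*}a\dd t\le C$. The stated estimate now follows from \eqref{high} with $k=s$, and Theorem \ref{Tloc} gives $T^*=\infty$.
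\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $U_0^\flat$ be the average of $U_0$ over $(x_2,x_3)$. It is planar and belongs to $\cA_s(K)$. Poincar\'e's inequality gives $\|U_0-U_0^\flat\|_{X^0}\le C\eps_0$. The conserved quantities of the two data therefore differ by at most $C\eps_0$, and their equilibria satisfy $\|\bar U-\bar U^\flat\|_{X^3}\le C\eps_0$.

Let $U^\flat$ be the global solution given by Theorem \ref{T1}. By \eqref{main} there are $T$, $K_2$ and $\delta_2\in(0,\delta_0/3)$, depending on the data only through $K$, with two properties. First,
\[
\|U^\flat(T)-\bar U^\flat\|_{X^3}\le\delta_0/3 .
\]
Second, the maximal solution $U$ with datum $U_0$ belongs to $\cA_3(K_2)$ at any time when
\begin{equation}\label{boot}
\|U(t)-U^\flat(t)\|_{X^3}\le\delta_2 .
\end{equation}
Recall the interpolation inequality $\|\cdot\|_{X^3}\le C\|\cdot\|_{X^0}^{1/4}\|\cdot\|_{X^4}^{3/4}$. It shows that \eqref{boot} holds strictly at $t=0$ if $\eps_0$ is small.

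Suppose that $U$ exists and satisfies \eqref{boot} on $[0,T']$, with $T'\le T$. Then \eqref{hyp} holds there, and the first estimate in \eqref{stab} gives $\int_0^{T'}a\dd t\le C$. By \eqref{high}, $\|U\|_{X^s}\le C$ on $[0,T']$, with $C$ independent of $T'$ and $\eps_0$. The second estimate in \eqref{stab} gives $\|U-U^\flat\|_{X^0}\le C\eps_0$. Since $s\ge4$, interpolation yields
\[
\sup_{[0,T']}\|U-U^\flat\|_{X^3}\le C\eps_0^{1/4}\le\delta_2/2
\]
for small $\eps_0$.

By continuity and Theorem \ref{Tloc}, $U$ exists on $[0,T]$, satisfies \eqref{boot}, and is bounded there in $X^s$. Finally,
\[
\|U(T)-\bar U\|_{X^3}\le\delta_2+\delta_0/3+C\eps_0\le\delta_0
\]
after decreasing $\eps_0$ if necessary. Proposition \ref{Psmall} completes the proof.
\end{proof}

\end{document}
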